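# A short proof of the Poisson line limit for iterated Gilbert mosaics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the iterated Gilbert model, rays grow from Poisson points and stop at their $k$-th collision. Baccelli and Tran proved that, if the intensity is divided by $k$, the model converges to an explicit Poisson line process. We give a short, self-contained proof. The ray lengths converge for a deterministic reason: their upper and lower limits satisfy two inequalities, and an area-preserving squeeze forces these limits to agree. An explicit coupling then makes the model almost surely equal to its limit in every compact window, for all large $k$. The method also identifies the limit for arbitrary distributions of directions, answering a question of Baccelli and Tran.

## 1. The theorem

### The model

Let $A$ be a finite set of unit vectors in $\mathbb R^2$. For each nonempty $Q\subseteq A$, independently, place *sites* with mark $Q$ according to a homogeneous Poisson process of intensity $\mu_Q\ge0$. Call this marked process $\mathcal P$. A site $x$ with mark $Q$ launches a *motorcycle* $(x,u)$ for each $u\in Q$. The motorcycles of direction $u$ therefore start from a Poisson process of intensity
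$$\nu_u=\sum_{Q\ni u}\mu_Q .$$
We discard unused directions, so that every $\nu_u>0$. As in [1], we assume that $A$ contains two non-parallel vectors.

All motorcycles start at time $0$, move at unit speed and leave trails. Each has $k$ lives, loses one whenever it crosses an existing trail, and stops when it has none left. Let $\mathcal G_k$ be the union of the trails when the intensities are $\mu_Q/k$. This is the set $\mathcal G^k(1/k)$ of [1].

Formally, let $L(b)\in(0,\infty]$ be the length of the trail of $b=(x,u)$. Say that $a=(x',v)$ *hits* $b$ at time $s$ if $v\ne\pm u$ and, for some $r$,
$$x'=x+su-rv,\qquad 0<r<s,\qquad r\le L(a). \tag{1}$$
The rule is that, for every $t>0$,
$$L(b)\ge t\iff\text{fewer than $k$ motorcycles hit $b$ at times less than $t$.} \tag{2}$$
For Poisson sites, ties and collinear encounters have probability zero, so this agrees with the verbal description.

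The rule determines the lengths for any locally finite set of motorcycles. To see this, attach to the question "is $L(b)\ge t$?" the closed disc with centre $x+tu$ and radius $t$, which contains $x$. The question reduces to questions "is $L(a)\ge r$?" with $r<t$, whose discs lie inside this one. So the recursion only consults the finitely many motorcycles starting in the first disc, and their finitely many crossings. The times strictly decrease, so it terminates.

### The limit

For $0\le t<\infty$ and $0\le h\le\infty$, put
$$\Delta(t,h)=\{(s,r):0<r<s<t,\ r<h\},\qquad g(t,h)=|\Delta(t,h)|=\int_0^t\min(s,h)\,ds,$$
where $|\cdot|$ denotes area. For $v\neq\pm u$, define the polygon
$$T_{uv}(t,h)=\{su-rv:(s,r)\in\Delta(t,h)\}.$$
For a vector $h=(h_v)_{v\in A}$, put
$$E_u(t,h)=\sum_{v\ne\pm u}\nu_v\,|T_{uv}(t,h_v)|=\sum_{v\in A}\nu_v\,|\det(u,v)|\,g(t,h_v). \tag{3}$$

**Theorem 1.**

(i) *There is a unique $w\in(0,\infty)^A$ such that*
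$$E_u(w_u,w)=1\qquad\text{for all }u\in A. \tag{4}$$

(ii) *Let $Y_u$, $u\in A$, be independent Poisson processes on $\mathbb R$ with intensities $\nu_uw_u$. Let $\mathcal G_\infty$ be the union of the lines $yu^\perp+\mathbb Ru$ with $u\in A$ and $y\in Y_u$. The sets $\mathcal G_1,\mathcal G_2,\dots,\mathcal G_\infty$ can be realized on one probability space so that, almost surely, for every compact $W$,*
$$\mathcal G_k\cap W=\mathcal G_\infty\cap W\qquad\text{for all sufficiently large }k.$$
*In particular, $\mathcal G_k\cap W\to\mathcal G_\infty\cap W$ in probability.*

This contains the main theorem of Baccelli and Tran [1]. Our polygons are translates of theirs. Summing over $Q$ first in their definition of $\mathcal E(w,u)$ gives $E_u(w_u,w)$, so $w$ is their $w^*$. The line process $\mathcal G_\infty$ has their cylindrical measure $\Lambda\,dy\times\Theta$, where
$$\Lambda=\sum_u\nu_uw_u,\qquad \Theta=\Lambda^{-1}\sum_u\nu_uw_u\,\delta_{u^\perp}.$$
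We do not need their further assumptions on the marks, which make $\mathcal G_k$ a mosaic with convex cells.

### Previous work and what is new

For Gilbert's original model, with one life, Schreiber and Soja [2] proved stabilization and large-window limit theorems. The disc argument above is a form of their finite-speed lemma.

The iterated model, the equations (4) and convergence in probability are due to Baccelli and Tran [1]. I know of no other proof of their theorem. Their proof, in Section 3 of the October 2016 arXiv version, constructs $w$ one coordinate at a time. It then shows that the lengths concentrate by induction over the directions, ordered by $w_u$. The induction takes six lemmas and rests on a uniform Chernoff bound and a perturbation estimate with a hierarchy of error exponents. A separate cut-off proposition passes from lengths to lines.

The proof here has three parts.

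- One strict inequality between two areas (Section 2) replaces the induction, the perturbation estimate and the construction of $w$.
- Convergence of the lengths (Section 3) is deterministic and needs only that the starting points equidistribute. It covers every trail that *meets* a bounded set, so motorcycles arriving from far away need no separate estimate.
- A coupling (Section 4) reduces each window to finitely many fixed points. It gives almost sure eventual equality, which is stronger than the conclusion of [1].

No result of [1] or [2] is used. The estimates in [1] also track a polynomial error for the lengths. That rate is not part of their theorem, and our argument gives none.

Comparing upper and lower limits follows the method of half-relaxed limits of Barles and Perthame [3]. Taking an extremal ratio is a standard device for monotone operators on cones [4].

The proof of Theorem 1 ends in Section 4. Section 5 gives two extensions.

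## 2. A comparison lemma

The function $E_u(t,h)$ is nondecreasing in $t$ and in each $h_v$, and it is continuous for finite arguments. For every $u$, at least one coefficient $\nu_v|\det(u,v)|$ in (3) is positive.

**Lemma 2.** *Suppose that $0<m_u\le M_u<\infty$ and*
$$E_u(M_u,m)\le1\le E_u(m_u,M)\qquad\text{for all }u\in A. \tag{5}$$
*Then $m=M$.*

*Proof.* Let $\theta>1$ and $0<t,h<\infty$. The map $(s,r)\mapsto(\theta s,r/\theta)$ preserves area. It sends $\Delta(t,h)$ onto the part of $\Delta(\theta t,h/\theta)$ below the line $r=s/\theta^2$. The remaining part has positive area, so
$$g(\theta t,h/\theta)>g(t,h).$$
Now let $\theta=\max_v M_v/m_v$, attained at $u$. If $\theta>1$, then
$$E_u(M_u,m)\ \ge\ E_u(\theta m_u,M/\theta)\ >\ E_u(m_u,M),$$
contrary to (5). ∎

The coordinatewise minimum $m$ and maximum $M$ of two positive solutions of (4) satisfy (5), by monotonicity. Hence (4) has at most one positive solution.

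## 3. The lengths converge

There is no randomness in this section. A *$u$-trail* is the trail of a motorcycle of direction $u$.

**Proposition 3.** *For each $k$, consider a locally finite system of motorcycles with directions in $A$ and with $k$ lives each. Let $X^k_u$ be the set of starting points of those with direction $u$. Suppose that*
$$\frac1k\,\#(X_u^k\cap S)\to\nu_u|S|\qquad\text{for every $u\in A$ and every half-open dyadic square $S$.} \tag{H}$$
*Then (4) has a positive solution $w$. Moreover, for every $u$ and every bounded set $B$, the lengths of the $u$-trails meeting $B$ converge uniformly to $w_u$ as $k\to\infty$.*

*Proof.* Let $N^k_u(z,t,h)$ be the number of motorcycles $(x',v)$ of the $k$-th system with $v\ne\pm u$ and $x'\in z+T_{uv}(t,h_v)$. For fixed $t,h$ and any bounded sequence $(z_k)$,
$$N_u^k(z_k,t,h)/k\to E_u(t,h). \tag{6}$$
Indeed, approximate each translated polygon from inside and outside by unions of dyadic squares of side $\delta$. The error in area is $O(\delta)$, uniformly in $k$, and only finitely many squares are ever used. Apply (H) and let $\delta\to0$.

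Call $\ell\in[0,\infty]$ a *limit length* for $u$ if, along some subsequence of $k$, there are $u$-trails of the $k$-th system that all meet one bounded set and whose lengths tend to $\ell$. Limit lengths exist, by (H) and the compactness of $[0,\infty]$. Let $m_u$ and $M_u$ be their infimum and supremum. Compactness also gives the following.

> $(*)$ Let $B$ be bounded. If $\alpha<m_u$, then for large $k$ all $u$-trails meeting $B$ are longer than $\alpha$. If $\beta>M_u$, then for large $k$ they are all shorter than $\beta$.

**Step 1: a short trail has received $k$ hits.** Let $m_u<t<\infty$ and $\varepsilon>0$. For infinitely many $k$ there is a motorcycle $b_k=(x_k,u)$ with $L(b_k)<t$, where the $x_k$ are bounded. By (2), at least $k$ motorcycles hit $b_k$ before time $t$.

These motorcycles start within distance $2t$ of $x_k$. So, by $(*)$, for large $k$ each of them satisfies (1) with $r<M_v+\varepsilon$, where $v$ is its direction. (This is automatic if $M_v=\infty$.) Hence $N^k_u(x_k,t,M+\varepsilon)\ge k$, and (6) gives
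$$E_u(t,M+\varepsilon)\ge1. \tag{7}$$
Since $E_u(t,\cdot)\le\frac12t^2\sum_v\nu_v$, it follows that $m_u>0$ for every $u$.

**Step 2: a long trail has survived its hits.** Let $0<t<M_u$, and let $0<h_v<m_v$ for all $v$. For infinitely many $k$ there is a motorcycle $b_k=(x_k,u)$ whose trail is longer than $t$ and meets a fixed bounded set. That trail contains a segment $[z_k,z_k+tu]$ meeting the same set, so the $z_k$ are bounded. Write $z_k=x_k+\tau_ku$. Then $\tau_k\ge0$ and $L(b_k)\ge\tau_k+t$.

Consider a motorcycle $(z_k+su-rv,\,v)$ counted by $N_u^k(z_k,t,h)$. By $(*)$, for large $k$ every such motorcycle has length greater than $h_v>r$. It reaches $z_k+su$ at time $r<s\le\tau_k+s$. So it hits $b_k$ at time $\tau_k+s<\tau_k+t$. By (2), $N_u^k(z_k,t,h)<k$, and (6) gives
$$E_u(t,h)\le1. \tag{8}$$
Since $E_u(t,h)\to\infty$ as $t\to\infty$, it follows that $M_u<\infty$ for every $u$.

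**Step 3: comparison.** Let $t\downarrow m_u$ and $\varepsilon\downarrow0$ in (7). Let $t\uparrow M_u$ and $h\uparrow m$ in (8). This gives (5), so $m=M$ by Lemma 2. By (5), the common value $w$ solves (4). Now $(*)$ is the asserted uniform convergence. ∎

## 4. Proof of Theorem 1

**The coupling.** For $u\in A$, let
$$C_u=\{p\in\mathbb R^2:\langle p,u\rangle<\langle p,v\rangle\text{ for all }v\in A\setminus\{u\}\}.$$
These open cones are disjoint and cover the plane up to a null set. Also $-u\in C_u$.

Take independent copies $\mathcal P^u$ of $\mathcal P$, one for each $u\in A$. Stretch $\mathcal P^u$ by the factor $k$ in direction $u$, keeping the marks:
$$p=yu^\perp-su\quad\longmapsto\quad p^k=yu^\perp-ksu .$$
Keep the images that lie in $C_u$, and let $\mathcal P_k$ be the union over $u$ of the points kept. Each stretch has determinant $k$, so $\mathcal P_k$ is a marked Poisson process with intensities $\mu_Q/k$. Build $\mathcal G_k$ from $\mathcal P_k$.

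**The lengths.** The shrunken process $k^{-1}\mathcal P_k$ has intensities $k\mu_Q$. If $Z_k$ is Poisson with mean $ck$, then
$$\sum_k\mathbb E\,(Z_k/k-c)^4=\sum_k\frac{ck+3c^2k^2}{k^4}<\infty .$$
Thus $Z_k/k\to c$ almost surely, whatever the joint law of the $Z_k$. There are countably many dyadic squares, so the shrunken processes almost surely satisfy (H).

Proposition 3 now gives existence in (i), and uniqueness was shown in Section 2. The rule (1)–(2) commutes with dilations. Hence, almost surely, for every $R>0$,
$$L(b)=k\,(w_u+o(1))\quad\text{uniformly over the $u$-trails of $\mathcal G_k$ meeting }\{|x|\le kR\}. \tag{9}$$

**The lines.** For each $u$, draw the line $p+\mathbb Ru$ for every $p=yu^\perp-su\in\mathcal P^u$ whose mark contains $u$ and for which $0<s<w_u$. The coordinates $y$ of these points form a Poisson process of intensity $\nu_uw_u$, independently for different $u$. So we may take the union of these lines as $\mathcal G_\infty$.

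**Agreement in a window.** Work on the almost sure event that (9) holds and no point of any $\mathcal P^u$ has $s\in\{0,w_u\}$. It suffices to treat $W=\{|x|\le\rho\}$ and one direction $u$ at a time.

(a) *Only $\mathcal P^u$ matters.* Every point of every copy satisfies $|p^k|\ge|p|$ and $|p^k|\to\infty$. So each bounded set is eventually free of sites of $\mathcal P_k$. A $u$-trail meeting $W$ starts in the half-strip $W-[0,\infty)u$, and all but a bounded part of this half-strip lies in $C_u$. Hence, for large $k$, every such trail starts at a point $p^k$ with $p\in\mathcal P^u$.

(b) *Only finitely many points matter.* By (9), for large $k$ these trails have length at most $k(w_u+1)$. So the corresponding points $p$ lie in the fixed rectangle
$$|y|\le\rho,\qquad |s|\le w_u+1+\rho .$$
Let $F$ be the finite set of points of $\mathcal P^u$ in this rectangle whose mark contains $u$. The lines drawn for $u$ that meet $W$ also come from $F$.

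(c) *Each point contributes correctly.* Let $p\in F$. If $s<0$, the ray $p^k+[0,\infty)u$ misses $W$ for large $k$. If $s>0$, then $p^k\in C_u$ for large $k$, so $p^k$ is a site. Since $p^k/k$ is bounded, (9) shows that its $u$-trail runs
$$\text{from}\quad yu^\perp-ksu\quad\text{to}\quad yu^\perp+k\,(w_u-s+o(1))\,u .$$
For large $k$, this segment contains $(p+\mathbb Ru)\cap W$ if $s<w_u$, and misses $W$ if $s>w_u$.

Since $F$ and $A$ are finite, $\mathcal G_k\cap W=\mathcal G_\infty\cap W$ for all large $k$. ∎

## 5. Two extensions

### Initial obstacles

Baccelli and Tran also let each site carry an i.i.d. body, which lies within distance $r_0$ of the site and is not rescaled with $k$. The motorcycles of a site have distinct directions and start from its body. They cross neither that body nor one another, and crossing another body costs a life.

Theorem 1 remains true in this model, as long as one body can cost a motorcycle only a bounded number of lives. The starting points of each direction are still Poisson, by the displacement theorem, so (H) holds. Step 2 is unchanged.

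In Step 1, after shrinking, a body met by $b_k$ has its site within $r_0/k$ of $[x_k,x_k+tu]$. By (H), there are only $o(k)$ such sites. So the count in Step 1 is at least $k-o(k)$, and (7) still follows.

In Section 4, add the offset of each starting point to $p^k$ and to the line $p+\mathbb Ru$, and replace $\rho$ by $\rho+r_0$ in (a) and (b). The displaced lines have the same Poisson law. By (a), the bodies eventually miss $W$.

### Arbitrary directions

Question 2 in Section 5 of [1] asks for the limit when there are infinitely many directions, in particular for Gilbert's isotropic model.

Let $\mu$ be a measure on the nonempty finite subsets of the unit circle, and put $\nu(\cdot)=\int\#(Q\cap\cdot)\,\mu(dQ)$. Assume that $\nu$ is finite and that its support $A$ contains two non-parallel vectors. Build $\mathcal G_k$ from Poisson sites of intensity $k^{-1}dx\,\mu(dQ)$, and replace (3) by
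$$E_u(t,h)=\int_A|\det(u,v)|\,g(t,h_v)\,\nu(dv).$$

**Theorem 4.** *Equation (4) has a unique continuous solution $w:A\to(0,\infty)$. Let $\mathcal G_\infty$ be the union of the lines $yu^\perp+\mathbb Ru$ over a Poisson process of pairs $(y,u)$ with intensity $w_u\,dy\,\nu(du)$. For every compact $W$, the law of $\mathcal G_k\cap W$ converges in total variation to that of $\mathcal G_\infty\cap W$.*

*Proof.* **The lengths.** Realize the $k$-th shrunken process as the union of the first $k$ terms of an i.i.d. sequence of Poisson processes of intensity $dx\,\mu(dQ)$. By the strong law, the counting measure of its motorcycles, divided by $k$, almost surely converges vaguely to $dx\,\nu(du)$ on $\mathbb R^2\times A$. Fix such a realization.

Let $\Sigma\subseteq A\times[0,\infty]$ be the set of subsequential limits of (direction, length) for sequences of trails that meet one bounded set. Its fibres are nonempty because $A$ is the support of $\nu$. Let $m_u$ and $M_u$ be the minimum and maximum of the fibre of $\overline\Sigma$ over $u$. Then $m$ is lower semicontinuous and $M$ is upper semicontinuous. Take $(u,\ell)\in\Sigma$, realized along a subsequence by $b_k=(x_k,u_k)$.

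Suppose first that $\ell<\infty$. We may assume $x_k\to x$. At least $k$ motorcycles hit $b_k$ by time $L(b_k)$. They start in a fixed bounded set, and all their subsequential limits lie in the compact set
$$K=\{(x+su-rv,\,v):v\in A,\ 0\le r\le s\le\ell,\ r\le M_v\}.$$
So each compact neighbourhood of $K$ eventually contains $k$ motorcycles, and therefore has measure at least $1$. The measure of $K$ is $E_u(\ell,M)$, so $E_u(\ell,M)\ge1$. As in Step 1, this implies $\inf m>0$.

Next let $0<t<\ell\le\infty$. Choose segments $[z_k,z_k+tu_k]$ in the trails as in Step 2. We may assume $z_k\to z$. The set
$$O=\{(z+su-rv,\,v):v\in A\setminus\{\pm u\},\ 0<r<s<t,\ r<m_v\}$$
is open in $\mathbb R^2\times A$ and has measure $E_u(t,m)$.

Eventually, every motorcycle in a given compact subset of $O$ hits $b_k$ inside its segment. Otherwise a sequence of exceptions would converge to a point $(z+su-rv,v)$ of $O$. Their crossing parameters would tend to $(s,r)$, and their lengths would have lower limit at least $m_v>r$, so they would eventually hit after all. Thus each compact subset of $O$ eventually contains fewer than $k$ motorcycles, which gives $E_u(t,m)\le1$. Since $\inf m>0$ and $\min_u\int|\det(u,v)|\,\nu(dv)>0$, this implies $\sup M<\infty$.

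For fixed $h$, the function $E_u(t,h)$ is continuous in $(u,t)$. So $E_u(\ell,m)\le1\le E_u(\ell,M)$ on all of $\overline\Sigma$, and (5) holds. The upper semicontinuous function $M/m$ attains its maximum, so the proof of Lemma 2 gives $m=M=:w$. This function is continuous and solves (4). It is unique as in Section 2. Finally, $\overline\Sigma$ is the graph of $w$, so (9) holds uniformly in the direction.

**The lines.** Return to the original scale, with $W\subseteq\{|x|\le\rho\}$. Write the starting point of a motorcycle of direction $u$ as $yu^\perp-ksu$. The triples $(y,s,u)$ have intensity $dy\,ds\,\nu(du)$. Call the motorcycle *aimed* if it starts in
$$R_k(u)=\{yu^\perp-ksu:|y|\le\rho,\ 0<s<w_u\}.$$
With probability at least $1-8\rho\varepsilon\,\nu(A)$, no motorcycle has both $|y|\le\rho$ and $s$ within $\varepsilon$ of $\{0,w_u\}$. Combine this with (9), as in (c), and let $k\to\infty$ and then $\varepsilon\to0$. It follows that, with probability tending to $1$, $\mathcal G_k$ agrees in $W$ with the union of the lines of the aimed motorcycles.

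The pairs $(y,u)$ from sites with exactly one aimed motorcycle form a Poisson process. Its intensity is dominated by $\mathbf 1_{\{|y|\le\rho\}}\,w_u\,dy\,\nu(du)$. The missing mass is the expected number of the other aimed motorcycles, namely
$$\delta_k=\int\sum_{u\in Q}\frac1k\,\Big|R_k(u)\cap\bigcup_{v\in Q\setminus\{u\}}R_k(v)\Big|\ \mu(dQ).$$
For $u\ne v$, the set $R_k(u)\cap R_k(v)$ stays bounded as $k$ grows. The integrand is at most $2\rho\,(\max w)\,\#Q$. So $\delta_k\to0$ by dominated convergence.

Delete those other motorcycles and add an independent Poisson process with the missing intensity. This produces a copy of $\mathcal G_\infty\cap W$, and it changes the lines with probability at most $2\delta_k$. ∎

In Gilbert's isotropic model, the sites have intensity $\lambda$ and $Q=\{u,-u\}$ with $u$ uniform. For constant $w$, equation (4) reads $2\lambda\cdot\frac2\pi\cdot\frac{w^2}2=1$, so $w=\sqrt{\pi/(2\lambda)}$. The limit is the isotropic Poisson line process with mean length $\sqrt{2\pi\lambda}$ per unit area.
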